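\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZS}{Zappa--Sz\'{e}p}
\newcommand{\etale}{\'{e}tale}
\newcommand{\inv}{^{-1}}
\newcommand{\red}{\mathrm{r}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lspan}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[C*-blends over a Cartan subalgebra]{C*-blends over a Cartan subalgebra and the Zappa--Sz\'{e}p product}
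\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study C*-blends $(A_1;A_2;A)$ in which $D=A_1\cap A_2$ is a Cartan subalgebra of $A$. Duwenig and Li proved that such a blend comes from a \ZS\ product of twists if $D$ is also Cartan in $A_1$ and $A_2$. We prove that it does so exactly when $A_1+A_2$ is closed, and exactly when the four algebras form a commuting square. Their extra hypothesis is redundant whenever the points with nontrivial isotropy are nowhere dense, and so for every C*-diagonal. These results also hold for graded twists. We then show that the hypothesis cannot be dropped in general: there are counterexamples in the Cuntz algebras, and for the C*-algebra of a local homeomorphism, it is redundant if and only if the eventually periodic points are nowhere dense. Finally, we give a simple nuclear example with dense isotropy in which it is nevertheless redundant.
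\end{abstract}

\maketitle

\section{Introduction}

A group is the internal \ZS\ product of two subgroups when it is their product and they meet only in the identity \cite{Szep}. Both requirements have analogues for two C*-subalgebras $A_1,A_2$ of a C*-algebra $A$:
\begin{center}
(a)~$A_1\cdot A_2$ has dense span in $A$, and \qquad (b)~$D=A_1\cap A_2$ is Cartan in $A$.
\end{center}
Condition~(a) makes $(A_1;A_2;A)$ a C*-blend in the sense of Exel \cite{Exel:Blends}. By Condition~(b) and Kumjian--Renault theory \cite{Kum,Ren08}, $A$ is the reduced C*-algebra of a twist $\Sigma$ over an effective \etale\ groupoid $\cG$.

Brownlowe, Pask, Ramagge, Robertson and Whittaker \cite{BPRRW} showed that \ZS\ products of \etale\ groupoids give rise to C*-blends. Duwenig and Li \cite{DL} extended this to twists and proved a converse \cite[Theorem 6.14]{DL}. It says that $A_1$ and $A_2$ come from a decomposition of $\Sigma$ as a \ZS\ product, provided that (a) and (b) hold and that, in addition,
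\begin{center}
(c)~$D$ is Cartan in $A_1$ and in $A_2$.
\end{center}
Condition~(c) has no counterpart for groups, and it amounts to assuming in advance that $A_1$ and $A_2$ come from subgroupoids. This paper answers the question of whether it can be removed.

Little was known about this. By a theorem of Brown, Exel, Fuller, Pitts and Reznikoff \cite[Theorem 4.5]{BEFPR}, Condition~(c) is automatic when $A$ is nuclear and $D$ is a C*-diagonal. In general, it is equivalent to the existence of conditional expectations onto both $A_1$ and $A_2$ \cite[Corollary 6.17]{DL}. On the other hand, a Cartan subalgebra need not be Cartan in an intermediate algebra \cite[Example 5.1]{BEFPR}, and Brown, Clark and Fuller \cite{BCF} have shown that this failure is typical outside the diagonal case. Their results concern one intermediate algebra at a time, and do not tell us whether such an algebra can occur in a pair satisfying (a) and (b).

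In Section~\ref{sec:positive}, we characterize the blends that come from \ZS\ products without assuming anything about normalizers in $A_1$ or $A_2$. Under (a) and (b), this happens if and only if the vector space $A_1+A_2$ is closed, and if and only if the conditional expectation $E\colon A\to D$ satisfies $E(a_1a_2)=E(a_1)E(a_2)$ for $a_j\in A_j$ (Theorem~\ref{thm:criterion}). We then prove that (a) and (b) alone suffice whenever the units of $\cG$ with nontrivial isotropy form a nowhere dense set (Theorem~\ref{thm:nowhere dense}). This covers all C*-diagonals, and neither nuclearity nor separability is needed. We work with graded twists throughout, which also proves the graded version of the Duwenig--Li theorem that is conjectured in \cite[Remark 6.18]{DL}.

In Section~\ref{sec:negative}, we show that (a) and (b) do not imply (c) in general (Theorem~\ref{thm:exotic}). For instance, the Cuntz algebra $\mathcal{O}_n$ has uncountably many subalgebras, any two of which satisfy (a) and (b) with $D$ the standard Cartan subalgebra, and none of which contains a normalizer outside $D$. Each of them also forms a blend with the UHF core, so it is not enough to assume half of (c) either (Corollary~\ref{cor:Cuntz}). For the groupoid of a local homeomorphism, and hence for graph algebras and crossed products by $\ZZ$, the hypothesis of Theorem~\ref{thm:nowhere dense} turns out to be necessary as well as sufficient (Theorem~\ref{thm:DR}).

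One might then expect that hypothesis to be necessary for every separable Cartan pair. In Section~\ref{sec:rigid}, we disprove this with an action of $\ZZ^3\rtimes\ZZ$ on the Cantor set (Theorem~\ref{thm:rigid}). As for $\mathcal{O}_n$, the points with nontrivial isotropy form a countable dense set and their isotropy groups are infinite cyclic, but here (a) and (b) do imply (c). So these data cannot decide whether (c) is redundant for a given Cartan pair. We do not have a dynamical description of all the pairs for which it is.

\section{Preliminaries}

\subsection{Twisted groupoid C*-algebras}

Let $\cG$ be a locally compact Hausdorff \etale\ groupoid with unit space $\cU$, and let
\[
\TT\times\cU\overset{\jmath}{\longrightarrow}\Sigma\overset{\pi}{\longrightarrow}\cG
\]
be a twist. We always write $A=C^*_\red(\cG;\Sigma)$ and $D=C_0(\cU)$. For $U\subseteq\cG$ open, $C_c(U;\Sigma)\subseteq A$ denotes the continuous sections of the associated line bundle with compact support in $U$. A \emph{normalizer} is an element $n\in A$ with $nDn^*\cup n^*Dn\subseteq D$. We use the following standard facts; see \cite[Section 2]{BFPR}, \cite[Lemma 3.4]{BEFPR} and \cite{Kum}.
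\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} Each $a\in A$ is determined by a continuous section $g\mapsto a(g)$ that vanishes at infinity and satisfies $|a(g)|\le\norm{a}$. Adjoints and products are given by the usual formulas, such as $(ab)(g)=\sum_{g=hk}a(h)b(k)$. The algebra $D$ contains an approximate unit for $A$.
\item\label{G2} If $a$ vanishes outside a bisection, then $a$ is a normalizer and $\norm{a}=\sup_g|a(g)|$.
\item\label{G3} If $\cH\supseteq\cU$ is an open subgroupoid, the closure of $C_c(\cH;\Sigma)$ in $A$ is $C^*_\red(\cH;\pi\inv(\cH))$. If $\cH$ is also closed, restriction to $\cH$ is a conditional expectation onto this algebra. For $\cH=\cU$, we denote it by $E$.
\item\label{G4} If $n$ is a normalizer and $x\in\cU$, then $d\mapsto(n^*dn)(x)$ is a multiple of a point evaluation on $D$.
\end{enumerate}
The groupoid $\cG$ is \emph{principal} if its isotropy is $\cU$, and \emph{effective} if the interior of its isotropy is $\cU$. Up to isomorphism, the Cartan pairs are the pairs $(A,D)$ with $\cG$ effective, and the C*-diagonals are those with $\cG$ principal \cite{Kum,Ren08,Raad}.

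\subsection{Gradings and intermediate algebras}

We fix a continuous homomorphism $c\colon\cG\to\Gamma$ into a discrete group, and we assume throughout that \emph{$\ker c$ is effective}. The case of a Cartan pair is that of trivial $\Gamma$. For abelian $\Gamma$, this is the groupoid model of the $\Gamma$-Cartan pairs of \cite{BFPR}. We put
\[
\cN=\{x\in\cU:\text{the isotropy group of $\ker c$ at $x$ is nontrivial}\}.
\]
For $t\in\Gamma$, let $A^t$ be the closure of $C_c(c\inv(t);\Sigma)$. By \ref{G3}, these spaces form a topological grading, so restriction to $c\inv(t)$ is a contraction $A\to A^t$ \cite[Section 19]{Exel:book}.

An \emph{intermediate algebra} is a C*-algebra $B$ with $D\subseteq B\subseteq A$. It is \emph{graded} if it is the closed span of the spaces $B\cap A^t$, which is automatic for trivial $\Gamma$. We say that $D$ is \emph{regular} in $B$ if $B$ is the closed span of the normalizers it contains. For a Cartan pair, this just means that $D$ is Cartan in $B$. We attach two open subsets of $\cG$ to $B$:
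\begin{align*}
S(B)&=\{g\in\cG: b(g)\neq0\text{ for some }b\in B\},\\
K(B)&=\bigcup\{U: U\text{ is an open bisection with }C_c(U;\Sigma)\subseteq B\}.
\end{align*}
We have $\cU\subseteq K(B)\subseteq S(B)=S(B)\inv$, so $H(B)=\bigcup_{m\ge1}S(B)^m$ is an open subgroupoid. If $B$ is graded and $g\in S(B)$, then some element of $B\cap A^{c(g)}$ is nonzero at $g$.

\begin{definition}
An intermediate algebra $B$ \emph{has enough normalizers} if $K(B)$ is dense in $S(B)$.
\end{definition}

\begin{lemma}\label{lem:regular}
If $n$ is a normalizer and $t\in\Gamma$, then $U=\{g\in c\inv(t):n(g)\neq0\}$ is a bisection. If $B$ is a graded intermediate algebra in which $D$ is regular, then $K(B)=S(B)$.
\end{lemma}

\begin{proof}
We have $(n^*dn)(x)=\sum_{s(g)=x}|n(g)|^2d(r(g))$. By \ref{G4}, elements of $U$ with the same source therefore have the same range. Thus $UU\inv$ is an open subset of the isotropy of $\ker c$, so it lies in $\cU$. The same argument for $n^*$ gives $U\inv U\subseteq\cU$, so $U$ is a bisection.

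Given $g\in S(B)$, choose a normalizer $n\in B$ with $n(g)\neq0$, and take $t=c(g)$. The restriction $n_t$ of $n$ to $c\inv(t)$ lies in $B$, as $B$ is graded. Hence $C_c(U;\Sigma)\subseteq n_tD\subseteq B$, and $g\in K(B)$.
\end{proof}

\subsection{C*-blends and \ZS\ structures}

Following \cite[Definition 4.1]{DL}, an \emph{internal \ZS\ structure} for $\Sigma$ is a pair $(\Sigma_1,\Sigma_2)$ of closed subgroupoids with $\Sigma=\Sigma_1\cdot\Sigma_2$ and $\Sigma_1\cap\Sigma_2=\jmath(\TT\times\cU)$. In this case, $\cG_j=\pi(\Sigma_j)$ is a clopen subgroupoid, $\Sigma_j=\pi\inv(\cG_j)$, $\cG=\cG_1\bowtie\cG_2$, and $\Sigma$ is the external \ZS\ twist of $\Sigma_1$ and $\Sigma_2$ \cite[Lemmas 2.4 and 4.2, Theorem 4.3]{DL}.

\begin{definition}
A \emph{blend over $D$} is a triple $(A_1;A_2;A)$, where $A_1,A_2$ are intermediate algebras such that $A_1\cap A_2=D$ and $\lspan(A_1A_2)$ is dense in $A$. A triple $(A_1;A_2;A)$ is \emph{of \ZS\ type} if $A_j=C^*_\red(\cG_j;\Sigma_j)$ for $j=1,2$ and some internal \ZS\ structure $(\Sigma_1,\Sigma_2)$.
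\end{definition}

\subsection{Cutting down to a bisection}

The next lemma is a version of the usual argument behind uniqueness theorems for effective groupoids; compare \cite[Section 10.2]{Sims}.

\begin{lemma}\label{lem:cut}
Let $U\subseteq c\inv(t)$ be a nonempty open bisection. For a compact set $C\subseteq c\inv(t)$, call an open set $V\subseteq U$ \emph{$C$-isolated} if it contains every $k\in C$ with $r(k)\in r(V)$ and $s(k)\in s(V)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{cut1} The union of the $C$-isolated sets is dense in $U$, and it contains every $g\in U$ with $s(g)\notin\cN$.
\item\label{cut2} If $b\in A^t$ vanishes on $U$ and $\epsilon>0$, then there are $g\in U$ and positive contractions $f,f'\in D$ with $f(r(g))=f'(s(g))=1$ and $\norm{fbf'}<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{cut1} Write $C\setminus U$ as a finite union of compact sets $C_i$, each contained in an open bisection $W_i\subseteq c\inv(t)$. Let $Z_i$ be the set of $g\in U$ that have the same range and the same source as some $k\in C_i$. By compactness, $Z_i$ is closed in $U$, and each $g\in U\setminus\bigcup_iZ_i$ has a $C$-isolated neighborhood. For $g\in Z_i$ and $k$ as above, $k\inv g$ is a non-unit in the isotropy of $\ker c$, so $s(g)\in\cN$. If $Z_i$ contained a nonempty open set $V$, then $W_i\inv V$ would be a nonempty open set of such non-units. As $\ker c$ is effective, each $Z_i$ is nowhere dense.

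\ref{cut2} Choose $b'\in C_c(c\inv(t);\Sigma)$ with $\norm{b-b'}<\epsilon/2$, a nonempty $\supp(b')$-isolated set $V$, and $g\in V$. Take positive contractions $f\in C_c(r(V))$ and $f'\in C_c(s(V))$ with $f(r(g))=f'(s(g))=1$. Then $fb'f'$ is supported in $V$, where $|b'|<\epsilon/2$. By \ref{G2}, its norm is at most $\epsilon/2$, and so $\norm{fbf'}<\epsilon$.
\end{proof}

\section{Blends of \ZS\ type}\label{sec:positive}

The goal of this section is to prove the following two theorems. For trivial $\Gamma$, the implication \ref{c2}$\Rightarrow$\ref{c1} below is the theorem of Duwenig and Li. Condition~\ref{c5} is the commuting square condition of Popa \cite{Popa}.

\begin{theorem}\label{thm:criterion}
Suppose $A_1,A_2$ are graded intermediate algebras such that $\lspan(A_1A_2)$ is dense in $A$. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{c1} $(A_1;A_2;A)$ is of \ZS\ type.
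\item\label{c2} $A_1\cap A_2=D$, and $D$ is regular in $A_1$ and $A_2$.
\item\label{c3} $A_1\cap A_2=D$, and $A_1$ and $A_2$ have enough normalizers.
\item\label{c4} $A_1\cap A_2=D$, and $A_1+A_2$ is closed.
\item\label{c5} $E(a_1a_2)=E(a_1)E(a_2)$ for all $a_1\in A_1$ and $a_2\in A_2$.
\item\label{c6} $S(A_1)\cap S(A_2)=\cU$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nowhere dense}
If $\cN$ is nowhere dense, then every blend over $D$ with $A_1,A_2$ graded is of \ZS\ type. In particular, every blend over a C*-diagonal is of \ZS\ type.
\end{theorem}

\begin{remark}
For abelian $\Gamma$, the implication \ref{c2}$\Rightarrow$\ref{c1} is the statement proposed in \cite[Remark 6.18]{DL}: a graded blend whose intersection is $\Gamma$-Cartan in all three algebras comes from a \ZS\ product of $\Gamma$-graded twists. When $\ker c$ is principal, Theorem~\ref{thm:nowhere dense} removes the assumption on $A_1$ and $A_2$ as well. This applies to gauge-invariant subalgebras of twisted higher-rank graph algebras.
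\end{remark}

\begin{example}
Let $\ZZ$ act on the closed disc by an irrational rotation, and let $\Gamma$ be trivial. There are intermediate algebras in which $D$ is not Cartan \cite[Example 5.1]{BEFPR}. Since $\cN$ is a single point, none of them can be part of a blend over $D$.
\end{example}

We prepare for the proofs with two lemmas on the sets $S(B)$.

\begin{lemma}\label{lem:S dense}
If $B$ is a graded intermediate algebra, then $S(B)$ is dense in $H(B)$.
\end{lemma}

\begin{proof}
Write $S=S(B)$, and let $g,h\in S$ be composable. Put $t=c(h)$, and choose $a\in B$ and $b\in B\cap A^t$ with $|a(g)|>1$ and $|b(h)|>1$. Take arbitrarily small open bisections $U\ni g$ and $V\ni h$ such that $r(V)\subseteq s(U)$, $|a|>1$ on $U$, and $|b|>1$ on $V$. We may assume that $b$ agrees on $V$ with a section $n$ that is compactly supported in an open bisection inside $c\inv(t)$.

Lemma~\ref{lem:cut}\ref{cut2}, applied to $b-n$ and $V$, gives $h'\in V$ and $f,f'\in D$ with $f(r(h'))=f'(s(h'))=1$ and $\norm{af(b-n)f'}<1$. Let $g'\in U$ have source $r(h')$. As $n$ is supported in a bisection, $(afnf')(g'h')=a(g')b(h')$, which has modulus greater than $1$. So the element $afbf'$ of $B$ is nonzero at $g'h'\in UV$. This proves $S^2\subseteq\overline S$.

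Since $S$ is open and $r$ is a local homeomorphism, $\overline S\cdot S\subseteq\overline{S^2}\subseteq\overline S$. By induction, $S^m\subseteq\overline S$ for all $m$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Suppose $A_1,A_2$ are graded intermediate algebras with $S(A_1)\cap S(A_2)\neq\cU$. For every $\epsilon>0$, there are $a_j\in A_j$ and $g\in\cG\setminus\cU$ such that
\[
E(a_1)=E(a_2)=0,\qquad\norm{a_1-a_2}<\epsilon,\qquad|a_1(g)|=1.
\]
\end{lemma}

\begin{proof}
There are $t\in\Gamma$, a nonempty open bisection $U_0\subseteq c\inv(t)\setminus\cU$, and $b_j\in A_j\cap A^t$ that vanish nowhere on $U_0$. Choose $n\in C_c(U_0;\Sigma)$ with $|n|=1$ on a nonempty open set $U$, and $d_j\in C_c(s(U_0))$ with $b_jd_j=n$ on $U_0$. The elements $b_j'=b_jd_j-E(b_jd_j)$ of $A_j\cap A^t$ both agree with $n$ on $U$. Apply Lemma~\ref{lem:cut}\ref{cut2} to $b_1'-b_2'$, and put $a_j=fb_j'f'$.
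\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use the following observation twice. Suppose that $O_j\subseteq O_j'$ are open subsets of $\cG$ with $O_j$ dense in $O_j'$, for $j=1,2$. Then $O_1\cap O_2$ is dense in $O_1'\cap O_2'$. As $\cU$ is closed,
\begin{equation}\label{eq:dense open}
O_1\cap O_2=\cU\quad\Longrightarrow\quad O_1'\cap O_2'=\cU.
\end{equation}

Assume \ref{c1}. By \ref{G3}, $A_j$ consists of all elements of $A$ that vanish outside $\cG_j$. Since $\cG_1\cap\cG_2=\cU$, we get $A_1\cap A_2=D$, and the convolution formula gives \ref{c5}. Condition~\ref{c2} follows from \ref{G2}. If $a\in A$ vanishes outside $\cG_1\cup\cG_2$, then subtracting its restriction to $\cG_1$ leaves an element of $A_2$. So $A_1+A_2$ is the space of all such $a$, which proves \ref{c4}.

\ref{c2}$\Rightarrow$\ref{c3} is Lemma~\ref{lem:regular}.

\ref{c3}$\Rightarrow$\ref{c6} From $A_1\cap A_2=D$ we get $K(A_1)\cap K(A_2)=\cU$. Now apply \eqref{eq:dense open}.

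\ref{c4}$\Rightarrow$\ref{c6} By the open mapping theorem, there is $R>0$ such that each $a\in A_1+A_2$ can be written as $a_1'-a_2'$ with $a_j'\in A_j$ and $\norm{a_1'}\le R\norm{a}$. If \ref{c6} fails, take $a_1,a_2,g$ from Lemma~\ref{lem:overlap} with $\epsilon=1/R$, and write $a_1-a_2=a_1'-a_2'$ in this way. Then $a_1-a_1'=a_2-a_2'$ lies in $D$, so it vanishes at $g$. This gives $1=|a_1'(g)|\le\norm{a_1'}<1$, a contradiction.

\ref{c5}$\Rightarrow$\ref{c6} If \ref{c6} fails, take $a_1,a_2,g$ from Lemma~\ref{lem:overlap} with $\epsilon=1$. Then $E(a_1^*a_2)=0$, so
\[
E\bigl((a_1-a_2)^*(a_1-a_2)\bigr)=E(a_1^*a_1)+E(a_2^*a_2).
\]
The left-hand side has norm less than $1$, while the right-hand side is at least $|a_1(g)|^2=1$ at $s(g)$.

\ref{c6}$\Rightarrow$\ref{c1} Put $\cG_j=H(A_j)$. By Lemma~\ref{lem:S dense} and \eqref{eq:dense open}, these open subgroupoids satisfy $\cG_1\cap\cG_2=\cU$. For any $g\in\cG$, density of $\lspan(A_1A_2)$ gives $a_j\in A_j$ with $(a_1a_2)(g)\neq0$. By \ref{G1}, $g\in S(A_1)S(A_2)$, and so $\cG=\cG_1\cG_2$. It follows that
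\[
\cG\setminus\cG_1=\cG_1(\cG_2\setminus\cU)\quad\text{and}\quad\cG\setminus\cG_2=(\cG_1\setminus\cU)\cG_2 .
\]
These sets are open, so each $\cG_j$ is closed. Hence the subgroupoids $\Sigma_j=\pi\inv(\cG_j)$ form an internal \ZS\ structure.

It remains to identify $A_j$. Let $E_j\colon A\to C^*_\red(\cG_j;\Sigma_j)$ be the restriction map from \ref{G3}. As $S(A_j)\subseteq\cG_j$, it fixes $A_j$, so $A_j\subseteq C^*_\red(\cG_j;\Sigma_j)$. Moreover, $E_1=E$ on $A_2$ and $E_2=E$ on $A_1$. Thus for $a_j\in A_j$,
\[
E_1(a_1a_2)=a_1E(a_2)\in A_1\quad\text{and}\quad E_2(a_1a_2)=E(a_1)a_2\in A_2 .
\]
Using density of $\lspan(A_1A_2)$ again, we conclude that $C^*_\red(\cG_j;\Sigma_j)=E_j(A)\subseteq A_j$.
\end{proof}

For C*-diagonals, the closed $D$-bimodule generated by an element contains its Fourier coefficients; see \cite[Section 4]{BEFPR} and the references there. The next proof is a local form of this fact.

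\begin{proof}[Proof of Theorem~\ref{thm:nowhere dense}]
By Theorem~\ref{thm:criterion}, it suffices to show that every graded intermediate algebra $B$ has enough normalizers. Every nonempty open subset of $S(B)$ contains a nonempty open bisection $U\subseteq c\inv(t)$, for some $t$, such that $s(U)\cap\cN=\emptyset$ and some $b\in B\cap A^t$ vanishes nowhere on $U$. For $d\in C_c(s(U))$ with $0\le d\le1$, let $n$ be the section that equals $bd$ on $U$ and $0$ elsewhere. Such sections span $C_c(U;\Sigma)$, so we only need to show that $n\in B$.

Choose $b'\in C_c(c\inv(t);\Sigma)$ with $\norm{b-b'}<\epsilon$. By Lemma~\ref{lem:cut}\ref{cut1}, there are finitely many $\supp(b')$-isolated sets $V_i\subseteq U$ whose sources cover $\supp(d)$. Write $d=\sum_ih_i^2$ with $0\le h_i\in C_c(s(V_i))$, and define $f_i\in C_c(r(V_i))$ by $f_i(r(g))=h_i(s(g))$ for $g\in V_i$. The map $\Theta(a)=\sum_if_iah_i$ preserves $B$, and it is contractive because $\sum_if_i^2\le1$ and $\sum_ih_i^2\le1$. Since $f_ib'h_i$ is supported in $V_i$, the section $\Theta(b')$ equals $b'd$ on $U$ and $0$ elsewhere. By \ref{G2}, $\norm{\Theta(b')-n}\le\epsilon$, and hence $\norm{\Theta(b)-n}<2\epsilon$. As $\epsilon$ was arbitrary, $n\in B$.
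\end{proof}

\section{Blends that are not of \ZS\ type}\label{sec:negative}

From now on, the twist and the grading are trivial, and $\cG$ is second countable, amenable and effective. In particular, every $*$-representation of $C_c(\cG)$ extends to $A$. Our subalgebras will be equalizers of two representations that agree modulo compact operators. Such pairs are the quasihomomorphisms of Cuntz \cite{Cuntz}, although no $K$-theory will be used.

\subsection{Admissible characters}

Let $\Omega\subseteq\cU$ be an invariant set. By a \emph{character on $\Omega$}, we mean a groupoid homomorphism $\chi\colon\cG|_\Omega\to\TT$, which need not be continuous. It defines a representation $\rho_\chi$ of $A$ on $\ell^2(\Omega)$, given on the standard basis by
\begin{equation}\label{eq:rho}
\rho_\chi(a)\xi_x=\sum_{s(g)=x}\chi(g)a(g)\,\xi_{r(g)}\qquad\text{for }a\in C_c(\cG).
\end{equation}
We write $\rho$ for the representation of the trivial character, and we put
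\[
\delta_\chi=\rho_\chi-\rho\quad\text{and}\quad B_\chi=\ker\delta_\chi .
\]
Then $B_\chi$ is an intermediate algebra, and $\delta_\chi(bab')=\rho(b)\delta_\chi(a)\rho(b')$ for $b,b'\in B_\chi$.

\begin{definition}
A character $\chi$ on a countable invariant set $\Omega$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} For every $x\in\Omega$, $\chi$ is nontrivial on the isotropy group at $x$.
\item\label{A2} For every compact $C\subseteq\cG$ and $\epsilon>0$, only finitely many $g\in C\cap\cG|_\Omega$ satisfy $|\chi(g)-1|\ge\epsilon$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:exotic}
Suppose there is an admissible character on a set $\Omega$ whose closure has nonempty interior.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{ex1} There is a blend $(A_1;A_2;A)$ over $D$ such that $D$ is Cartan in neither $A_1$ nor $A_2$. In particular, it is not of \ZS\ type.
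\item\label{ex2} If $\Omega$ is dense in $\cU$, there is an uncountable family $(B_t)$ of intermediate algebras, none containing a normalizer outside $D$, such that $(B_t;B_{t'};A)$ is a blend over $D$ whenever $t\neq t'$.
\item\label{ex3} In the setting of \ref{ex2}, let $\cH\supseteq\cU$ be a principal open subgroupoid without one-point orbits. Then each $(B_t;C^*_\red(\cH);A)$ is a blend over $D$.
\end{enumerate}
\end{theorem}

We first show that $B_\chi$ is large. For an operator $k$ on $\ell^2(\Omega)$, write $k_{yx}=\langle k\xi_x,\xi_y\rangle$. Let $e_{yx}$ be the matrix unit sending $\xi_x$ to $\xi_y$, and let $J$ be the closed span of those $e_{yx}$ for which $x,y$ lie in the same orbit. For a finite set $F\subseteq\Omega$, let $p_F=\sum_{x\in F}e_{xx}$. There are positive contractions $d^F_m\in D$, equal to $1$ on $F$, such that $\rho(d^F_m)\to p_F$ strongly. Hence
\begin{equation}\label{eq:compress}
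\rho(d_m^F)\,k\,\rho(d_m^{F'})\longrightarrow p_Fkp_{F'}\quad\text{in norm, for every compact operator }k.
\end{equation}

\begin{lemma}\label{lem:onto}
Let $\chi$ be admissible. Then $\delta_\chi(A)=J$. Moreover, if $x,y\in\Omega$ lie in the same orbit, there is $b\in B_\chi$ with $\rho(b)_{yx}\neq0$.
\end{lemma}

\begin{proof}
If $a$ is compactly supported in a bisection, then $\delta_\chi(a)$ is a weighted partial permutation that preserves the orbits, and its weights $(\chi(g)-1)a(g)$ tend to $0$ by \ref{A2}. Hence $\delta_\chi(A)\subseteq J$.

The von Neumann algebra generated by $(\rho_\chi\oplus\rho)(A)$ contains each $e_{xx}\oplus e_{xx}$. It therefore contains $\chi(g)e_{yx}\oplus e_{yx}$ for every $g$ with source $x\in\Omega$ and range $y$. By \ref{A1}, $\chi$ takes at least two values on these $g$. So the von Neumann algebra contains $J\oplus J$.

Let $F$ be finite, $k,l\in p_FJp_F$, and $\epsilon>0$. By Kaplansky's density theorem, there is $a_0\in A$ with $\norm{a_0}\le\max(\norm k,\norm l)$ such that $p_F\rho_\chi(a_0)p_F$ and $p_F\rho(a_0)p_F$ are within $\epsilon/3$ of $k$ and $l$, respectively. As $\delta_\chi(a_0)$ is compact, \eqref{eq:compress} shows that for large $m$, the element $a=d_m^Fa_0d_m^F$ satisfies
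\begin{equation}\label{eq:approx lift}
\norm a\le\max(\norm k,\norm l),\qquad\norm{\delta_\chi(a)-(k-l)}<\epsilon,\qquad\norm{p_F\rho(a)p_F-l}<\epsilon.
\end{equation}

Any $k\in J$ is the limit of its compressions $p_Fkp_F$. So the case $l=0$ gives $a\in A$ with $\norm a\le\norm k$ and $\norm{k-\delta_\chi(a)}\le\norm k/2$. Repeating this for the remainder and summing, we find that $k$ has a preimage under $\delta_\chi$ of norm at most $2\norm k$.

Finally, take $a$ as in \eqref{eq:approx lift} for $k=l=e_{yx}$ and $\epsilon=1/3$. Choose $a'$ with $\delta_\chi(a')=\delta_\chi(a)$ and $\norm{a'}<2/3$. Then $b=a-a'\in B_\chi$ and $|\rho(b)_{yx}-1|<1$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\chi$ be admissible, and let $B$ be an intermediate algebra such that for every $x\in\Omega$, some $b\in B$ has $\delta_\chi(b)\xi_x\neq0$. Then $\lspan(B_\chi B)$ is dense in $A$.
\end{lemma}

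\begin{proof}
The closure $L$ of $\lspan(B_\chi B)$ is a $B_\chi$--$D$-bimodule that contains $B$ and $B_\chi=\ker\delta_\chi$. By Lemma~\ref{lem:onto} and the open mapping theorem, $\delta_\chi(L)$ is closed in $J$, and it suffices to show that it is all of $J$.

Fix $x\in\Omega$, and choose $b\in B$ and $y$ with $\delta_\chi(b)_{yx}\neq0$. By \eqref{eq:compress}, $e_{yx}\in\delta_\chi(L)$. For any $w$ in the orbit of $x$, Lemma~\ref{lem:onto} gives $b'\in B_\chi$ with $\rho(b')_{wy}\neq0$. Then $\rho(b')e_{yx}\in\delta_\chi(L)$, and \eqref{eq:compress} yields $e_{wx}\in\delta_\chi(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Let $\chi$ be the given character, and let $W$ be the interior of $\overline\Omega$, an open invariant set. The set $Z$ of units with a one-point orbit is closed. Its interior has trivial isotropy because $\cG$ is effective, so $\Omega\cap Z$ is nowhere dense by \ref{A1}. Replacing $\Omega$ by $(\Omega\cap W)\setminus Z$, we may thus assume that $\Omega$ is a dense subset of $W$ without one-point orbits.

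Let $I$ be the ideal of elements of $A$ that vanish outside $\cG|_W$. We claim that
\begin{equation}\label{eq:diagonal}
\text{if $b\in I$ and $\rho(b)$ is diagonal, then $b\in D$.}
\end{equation}
Indeed, if $b\in I\setminus D$, then by effectiveness there are $\epsilon>0$ and a nonempty open bisection $U\subseteq\cG|_W$ on which $|b|>2\epsilon$ and $r\neq s$. Choose $b'\in C_c(\cG)$ with $\norm{b-b'}<\epsilon$. By Lemma~\ref{lem:cut}\ref{cut1} and density of $\Omega$, some $\supp(b')$-isolated subset of $U$ contains an element $g$ with $s(g)\in\Omega$. Then $\rho(b')_{r(g)s(g)}=b'(g)$ has modulus greater than $\epsilon$, so $\rho(b)$ is not diagonal.

We now perturb $\chi$ by coboundaries. Enumerate $\Omega=\{x_1,x_2,\dots\}$, put $\theta(x_m)=1/m$, and define
\[
\chi_t(g)=\chi(g)\exp\bigl(\ii t[\theta(r(g))-\theta(s(g))]\bigr)\qquad\text{for }t\in[0,1].
\]
This character agrees with $\chi$ on the isotropy. It satisfies \ref{A2} because $\theta$ tends to $0$ and compact sets meet the fibres of $r$ and $s$ in finite sets. So $\chi_t$ is admissible, and we write $\delta_t=\delta_{\chi_t}$ and $B_t=B_{\chi_t}$. If $r(g)\neq s(g)$, then $\chi_t(g)=1$ for at most one $t$. As $\cG|_\Omega$ is countable, all but countably many $t$ satisfy
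\begin{equation}\label{eq:generic}
\chi_t(g)\neq1\quad\text{for all $g\in\cG|_\Omega$ with }r(g)\neq s(g).
\end{equation}
We only consider such $t$ from now on.

\ref{ex1} Fix $t\neq t'$, and put $A_1=B_t$ and $A_2=D+(B_{t'}\cap I)$. The latter is a C*-subalgebra of $B_{t'}$, because $B_{t'}\cap I$ is an ideal there. For $b\in B_{t'}$ we have $\rho_{\chi_{t'}}(b)=\rho(b)$, and therefore
\begin{equation}\label{eq:entries}
\delta_t(b)_{yx}=\Bigl(\exp\bigl(\ii(t-t')[\theta(y)-\theta(x)]\bigr)-1\Bigr)\rho(b)_{yx}.
\end{equation}
The first factor is nonzero whenever $y\neq x$. So if $b\in B_t\cap B_{t'}\cap I$, then $\rho(b)$ is diagonal and $b\in D$ by \eqref{eq:diagonal}. This proves $A_1\cap A_2=D$.

Given $x\in\Omega$, choose $y\neq x$ in its orbit. Lemma~\ref{lem:onto} gives $b\in B_{t'}$ with $\rho(b)_{yx}\neq0$. After multiplying $b$ on the right by a function in $C_c(W)$ that is $1$ at $x$, we may assume that $b\in A_2$. By \eqref{eq:entries}, $\delta_t(b)\xi_x\neq0$. Lemma~\ref{lem:dense} now shows that $(A_1;A_2;A)$ is a blend over $D$.

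Let $n\in B_t$ be a normalizer. By Lemma~\ref{lem:regular}, $U=\{g:n(g)\neq0\}$ is a bisection, and by \ref{G2}, Equation~\eqref{eq:rho} remains valid for $n$. Hence $0=\delta_t(n)_{r(g)s(g)}=(\chi_t(g)-1)n(g)$ for $g\in U\cap\cG|_\Omega$. By \eqref{eq:generic}, $\rho(n)$ is diagonal. The same holds for normalizers in $B_{t'}$. But neither $\rho(A_1)$ nor $\rho(A_2)$ consists of diagonal operators, by Lemma~\ref{lem:onto} and the previous paragraph. So $D$ is regular in neither algebra.

\ref{ex2} Here $I=A$, so $A_2=B_{t'}$. By the last paragraph and \eqref{eq:diagonal}, every normalizer in $B_t$ lies in $D$.

\ref{ex3} As $\cH$ is principal, $\delta_t(a)_{r(g)s(g)}=(\chi_t(g)-1)a(g)$ for all $a\in C^*_\red(\cH)$ and $g\in\cH|_\Omega$. By \eqref{eq:generic}, an element of $B_t\cap C^*_\red(\cH)$ vanishes on the dense subset $\cH|_\Omega\setminus\cU$ of $\cH\setminus\cU$, so it lies in $D$. Since each $x\in\Omega$ is the source of a non-unit of $\cH$, the same formula shows that Lemma~\ref{lem:dense} applies to $\chi_t$ and $C^*_\red(\cH)$.
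\end{proof}

\begin{example}
Counterexamples also occur with finite isotropy, and in simple stably finite algebras. Let the infinite dihedral group act on the $2$-adic integers by the maps $\gamma x=\eta x+v$, where $\eta=\pm1$ and $v\in\ZZ$. This action is minimal and topologically free. On the dense orbit $\Omega=\ZZ$, put $\sigma(x)=1$ for $x\ge0$ and $\sigma(x)=-1$ otherwise, and let $\chi(\gamma,x)=\eta\,\sigma(\gamma x)\sigma(x)$. This character is $-1$ on the reflection that fixes $x$, and it is $1$ whenever $|x|>|v|$. So it is admissible.
\end{example}

\subsection{Local homeomorphisms}

Let $X$ be a second countable locally compact Hausdorff space, and let $T$ be a local homeomorphism from an open subset of $X$ into $X$. Its Deaconu--Renault groupoid
\[
\cG_T=\{(x,m-n,y):m,n\ge0,\ T^mx=T^ny\}
\]
is second countable, Hausdorff, \etale\ and amenable \cite{Ren00}. A base for its topology consists of the sets $\{(x,m-n,y):x\in U,\ y\in V,\ T^mx=T^ny\}$, where $T^m$ and $T^n$ are injective on the open sets $U$ and $V$, respectively. A point $x$ has nontrivial isotropy exactly when it is \emph{eventually periodic}, that is, when $T^mx=T^nx$ for some $m\neq n$.

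\begin{theorem}\label{thm:DR}
Suppose $\cG_T$ is effective. Every blend over $C_0(X)$ in $C^*_\red(\cG_T)$ is of \ZS\ type if and only if the set of eventually periodic points of $T$ is nowhere dense.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:nowhere dense}. For the other, take a countable dense subset of the set of eventually periodic points, and let $\Omega$ be the union of the orbits $O_1,O_2,\dots$ that meet it, listed without repetition. Then $\Omega$ is countable. By Theorem~\ref{thm:exotic}, it suffices to find an admissible character on $\Omega$.

Choose a periodic point $y_k\in O_k$ for each $k$. Define $\omega\colon\Omega\to\TT$ by $\omega(y_k)=\exp(\ii/k)$ and $\omega=1$ elsewhere, and let
\[
\chi(x,m-n,y)=\prod_{j=0}^{m-1}\omega(T^jx)\prod_{j=0}^{n-1}\overline{\omega(T^jy)}\qquad\text{whenever }T^mx=T^ny.
\]
Increasing $m$ and $n$ by the same amount adds factors that cancel, so $\chi$ is a well-defined character. If $y_k$ has least period $l$, then $\chi(y_k,l,y_k)=\exp(\ii/k)\neq1$. Since isotropy groups along an orbit are conjugate, \ref{A1} follows. On a basic open set as above, each of the finitely many maps $(x,m-n,y)\mapsto T^jx$ for $j<m$ and $(x,m-n,y)\mapsto T^jy$ for $j<n$ is injective. As $|\omega-1|\ge\epsilon$ at only finitely many points for each $\epsilon>0$, this gives \ref{A2}.
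\end{proof}

Theorem~\ref{thm:DR} applies to crossed products by topologically free actions of $\ZZ$ on $X$. Through the shift on the boundary path space, it also applies to the C*-algebra of any countable graph satisfying Condition~(L). Thus a simple graph algebra has only blends of \ZS\ type over its canonical Cartan subalgebra if and only if the graph has no cycles.

For the full shift on $n$ symbols, the set $\Omega$ above is dense, and Theorem~\ref{thm:exotic}\ref{ex3} applies to the subgroupoid of all $(x,0,y)$. We obtain the following.

\begin{corollary}\label{cor:Cuntz}
For $2\le n<\infty$, let $\mathcal{D}_n\subseteq\mathcal{F}_n\subseteq\mathcal{O}_n$ be the standard Cartan subalgebra and the UHF core of the Cuntz algebra. There are uncountably many intermediate algebras $B_t$, none containing a normalizer outside $\mathcal{D}_n$, such that $(B_t;B_{t'};\mathcal{O}_n)$ for $t\neq t'$ and $(B_t;\mathcal{F}_n;\mathcal{O}_n)$ are blends over $\mathcal{D}_n$.
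\end{corollary}

Note that $\mathcal{D}_n$ is a C*-diagonal in $\mathcal{F}_n$, and that $\mathcal{F}_n$ is the range of a conditional expectation. Even these assumptions on one factor of a blend therefore do not make it of \ZS\ type.

\section{A rigid Cartan pair with dense isotropy}\label{sec:rigid}

We now show that the equivalence in Theorem~\ref{thm:DR} does not extend to all Cartan pairs. Let $M\in\mathrm{SL}_3(\ZZ)$ be the companion matrix of $t^3-t-1$, which has no eigenvalue of modulus $1$. For $k\neq0$, the matrix $M^k$ has no rational eigenvalue, so its characteristic polynomial is irreducible. Hence
\begin{equation}\label{eq:cyclic}
v,\ M^kv,\ M^{2k}v\text{ are linearly independent for all }k\neq0\text{ and }0\neq v\in\ZZ^3 .
\end{equation}
Fix a prime $p$, and let $X=\ZZ_p^3$, where $\ZZ_p$ denotes the $p$-adic integers. A \emph{ball} is a set of the form $x+p^mX$. Let $\Lambda\cong\ZZ^3\rtimes\ZZ$ be the group of maps $\gamma x=M^kx+v$ with $k\in\ZZ$ and $v\in\ZZ^3$, and write $\deg\gamma=k$. We identify $\ZZ^3$ with the translations. Each $\gamma$ permutes the finitely many balls of any given radius.

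Translations act freely, and an element of nonzero degree has at most one fixed point. So $\deg$ is injective on each stabilizer, and the set $\cN$ of points with nontrivial stabilizer is countable. It contains $\ZZ^3$, so it is dense. The groupoid $\cG=\Lambda\times X$, in which $(\gamma,x)$ has source $x$ and range $\gamma x$, is minimal, effective and amenable. Thus $A=C(X)\rtimes\Lambda$ is simple, separable and nuclear, and $D=C(X)$ is Cartan in it.

\begin{theorem}\label{thm:rigid}
Every intermediate algebra of $C(X)\subseteq C(X)\rtimes\Lambda$ has enough normalizers. Consequently, every blend over $C(X)$ is of \ZS\ type.
\end{theorem}

\subsection{Slowly varying functions on the lattice}

A \emph{box} is a set $P=P_1\times P_2\times P_3$ with each $P_i\subseteq\ZZ_p$ compact and countable. A subset of $X$ is \emph{thin} if it lies in a box, or equivalently, if its closure is countable. Finite unions of thin sets are thin, and so are their preimages under injective continuous maps $X\to X$. We say that a property holds for \emph{most} $x\in\ZZ^3$ if it fails only on a thin set.

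Regard $W_P=\ZZ^3\setminus P$ as an induced subgraph of the standard lattice. It is the union of the planes $\{x_i=j\}$ with $j\in\ZZ\setminus P_i$, which we call \emph{good}. The complement of $P_1\cup P_2\cup P_3$ is open and nonempty, so it contains a progression $a+m\ZZ$ with $a\in\ZZ$ and $m\ge1$. From any point of $W_P$, we can reach $(a+m\ZZ)^3$ in at most $3m$ steps along good planes, and all coordinate lines through points of $(a+m\ZZ)^3$ lie in $W_P$. So $W_P$ is connected, and
\begin{equation}\label{eq:paths}
\text{any $x,y\in W_P$ are joined in $W_P$ by a path of length at most }\norm{x-y}_1+12m.
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $N=M^k$ with $k\neq0$, let $\zeta\in\TT$, and let $u\colon\ZZ^3\to\TT$. Suppose that for every $\epsilon>0$, most $x\in\ZZ^3$ satisfy
\[
|u(x+e_i)-u(x)|<\epsilon\quad(i=1,2,3)\qquad\text{and}\qquad|u(Nx)-\zeta u(x)|<\epsilon .
\]
Then $\zeta=1$.
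\end{lemma}

\begin{proof}
Choose a box $P$ such that $|u(x)-u(y)|<1$ for all neighbors $x,y\in W_P$, and take $a$ and $m$ as above. A \emph{lift} on a subset of $W_P$ is a real function $h$ with $\exp(\ii h)=u$ and $|h(x)-h(y)|<\pi/3$ for neighbors $x,y$. On a connected set, a lift is determined by its value at one point. The four increments of the argument of $u$ around a unit square sum to $0$, as each has modulus less than $\pi/3$. So lifts exist on every good plane, and on every slab formed by two adjacent parallel good planes.

We first construct a lift $h$ on $W_P$. Choose lifts on the three planes $\Pi_i=\{x_i=a\}$ that agree at $o=(a,a,a)$. They then agree on the three coordinate lines through $o$. On each further good plane, choose the lift that agrees with these at the point where the plane meets one of the lines. It then agrees with the lift on $\Pi_i$ wherever both are defined. The lifts on two good planes $\{x_1=j\}$ and $\{x_2=j'\}$ agree at $(j,j',a)\in\Pi_3$, and so on their common line; the other pairs of directions are symmetric. This defines $h$ on $W_P$. On a slab, $h$ is a lift on each of the two planes and on the edge between them that lies on a line through $o$, so $h$ is a lift on the slab. Every edge of $W_P$ lies in a good plane or a slab, so $h$ is a lift on $W_P$. Extend it arbitrarily to $\ZZ^3$.

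For each $v\in\ZZ^3$ and $\epsilon>0$, we now have $|h(x+v)-h(x)|<\epsilon$ for most $x$. Put $\kappa(x)=h(Nx)-h(x)$. Then $|\kappa(x+e_i)-\kappa(x)|<1$ for most $x$. Also, for each $\epsilon>0$ and most $x$, the number $\kappa(x)$ is within $\epsilon$ of the coset $\{\beta:\exp(\ii\beta)=\zeta\}$ of $2\pi\ZZ$. Taking $\epsilon=1$, we see that the nearest point $\beta$ of this coset is constant on the connected set $W_{P'}$, for a suitable box $P'$. So for every $\epsilon>0$, there is a box $Y\supseteq P$ with
\begin{equation}\label{eq:beta}
|h(Nx)-h(x)-\beta|<\epsilon\qquad\text{for all }x\in\ZZ^3\setminus Y.
\end{equation}
It remains to show that $\beta=0$.

Fix $\epsilon$ and $Y$. The cubic form $Q(x)=\det(x,Nx,N^2x)$ on $X$ is $N$-invariant, $Q(e_1)\neq0$ by \eqref{eq:cyclic}, and $Q(Y)$ is compact and countable. The set of $j\in\ZZ_p$ for which $j^3Q(e_1)$ or $8j^3Q(e_1)$ lies in $Q(Y)$ is therefore compact and countable, so it misses some integer. Hence there is $x\in\ZZ^3$ with $Q(x),Q(2x)\notin Q(Y)$. As $N$ has finite order modulo each power of $p$, there are arbitrarily large $n$ for which $y=x+N^{-n}x$ is so close to $2x$ in $X$ that $Q(y)\notin Q(Y)$. The $N$-orbits of $x$ and $y$ then avoid $Y$, and summing \eqref{eq:beta} along them gives
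\[
|h(N^nx)-h(N^{-n}x)-2n\beta|\le2n\epsilon\quad\text{and}\quad|h(N^ny)-h(y)-n\beta|\le n\epsilon .
\]
But $N^ny-N^nx=x=y-N^{-n}x$. By \eqref{eq:paths}, both $|h(N^ny)-h(N^nx)|$ and $|h(y)-h(N^{-n}x)|$ are at most $R=\frac\pi3(\norm x_1+12m)$, which does not depend on $n$. Thus $n|\beta|\le3n\epsilon+2R$. Letting $n\to\infty$ and then $\epsilon\to0$ gives $\beta=0$.
\end{proof}

\subsection{Fibres of an intermediate algebra}

We localize $A$ at pairs of points, in the manner of the isotropy algebras of \cite{CN,EP}. For $z\in\TT$, let $\rho_z$ be the representation \eqref{eq:rho} for $\Omega=X$ and the character $(\gamma,x)\mapsto z^{\deg\gamma}$. For $a\in A$ and $x,y\in X$, put $a[y,x](z)=\rho_z(a)_{yx}$. By approximation from $C_c(\cG)$, this is a function in $C(\TT)$ of norm at most $\norm a$, with Fourier series $\sum_{\gamma x=y}a(\gamma,x)z^{\deg\gamma}$.

Let $\lambda_\gamma\in A$ be the unitary that implements $\gamma$, and let $1^x_m\in D$ be the indicator function of $x+p^mX$. For $a,b\in A$, we have
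\begin{equation}\label{eq:local}
\lim_m\norm{1^y_m\,a\,1^x_m}=\norm{a[y,x]}_\infty\quad\text{and}\quad\lim_m\,(a\,1^y_m\,b)[w,x]=a[w,y]\,b[y,x].
\end{equation}
It suffices to check this for locally constant $a,b\in C_c(\cG)$, where the second formula is immediate. For the first, if $m$ is large, then $1^y_ma1^x_m=\sum_{\gamma x=y}a(\gamma,x)\lambda_\gamma1^x_m$. If this is nonzero, it has the form $\lambda_{\gamma_0}f(\lambda_\tau)1^x_m$, where $\tau$ generates the stabilizer of $x$ and $f$ is a Laurent polynomial, taken to be constant if $\tau$ is trivial. Its norm is at most $\norm f_\infty=\norm{a[y,x]}_\infty$. The reverse inequality holds because $(1^y_ma1^x_m)[y,x]=a[y,x]$.

Fix an intermediate algebra $B$, write $\cH=H(B)$, and let $B[y,x]$ be the closure of $\{b[y,x]:b\in B\}$ in $C(\TT)$. Then $B[w,y]B[y,x]\subseteq B[w,x]$ by \eqref{eq:local}, and complex conjugation maps $B[y,x]$ onto $B[x,y]$. In particular, $B[x,x]$ is a unital C*-subalgebra of $C(\TT)$. We call $x$ and $y$ \emph{linked} if $B[y,x]$ contains a function of constant modulus $1$. This is an equivalence relation. Finally, put
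\[
\phi(\gamma,x)=\dist\bigl(z^{\deg\gamma},B[\gamma x,x]\bigr)=\inf_m\dist(\lambda_\gamma1^x_m,B),
\]
where the second equality follows from \eqref{eq:local} applied to $\lambda_\gamma-b$ for $b\in B$.

\begin{lemma}\label{lem:phi}
Let $\gamma\in\Lambda$, and let $V$ be a ball.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{phi1} If $\phi(\gamma,x)<1$, then $x$ and $\gamma x$ are linked.
\item\label{phi2} If $\phi(\gamma,x)=0$ for all $x\in V$, then $\{\gamma\}\times V\subseteq K(B)$.
\item\label{phi3} If $\{\gamma\}\times V\subseteq\cH$ and $\epsilon>0$, then $\{x\in V:\phi(\gamma,x)\ge\epsilon\}$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{phi1} The space $B[\gamma x,x]$ contains an invertible function $f$. It also contains $f|f|\inv$, because $|f|^2\in B[x,x]$.

\ref{phi2} Given $\epsilon>0$, partition $V$ into finitely many balls $V_i$ for which there are $b_i\in B$ with $\norm{\lambda_\gamma1_{V_i}-b_i}<\epsilon$. By orthogonality, $\sum_i1_{\gamma V_i}b_i1_{V_i}$ is within $\epsilon$ of $\lambda_\gamma1_V$. So $\lambda_\gamma1_V\in B$.

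\ref{phi3} The second formula for $\phi$ shows that $\phi$ is upper semi-continuous, so the set is closed. It suffices to show that it lies in $\cN$. If $x\notin\cN$, then $b[\gamma'x,x]=b(\gamma',x)z^{\deg\gamma'}$ for all $\gamma'$ and $b$. So $\phi$ vanishes on the part of $S(B)$ over the invariant set $X\setminus\cN$. As the zero set of $\phi$ is closed under products, $\phi$ vanishes on the part of $\cH$ over $X\setminus\cN$.
\end{proof}

\begin{lemma}\label{lem:isotropy}
Every ball $V_0$ contains a ball $V$ such that $z^{\deg\tau}\in B[x,x]$ whenever $x\in V$, $\tau x=x$ and $(\tau,x)\in\cH$.
\end{lemma}

\begin{proof}
If $\cH$ has trivial isotropy over some ball in $V_0$, there is nothing to prove. Otherwise, we can successively choose balls $V_0\supseteq V_1\supseteq V_2$, distinct points $x_j\in V_j$, and nontrivial $\gamma_j\in\Lambda$ fixing $x_j$, such that $\{\gamma_j\}\times V_j\subseteq\cH$ for $j=1,2$. Then $\gamma_jV_j=V_j$, and some power $\gamma_1^n$ with $n\ge1$ preserves $V_2$. So the group $\Lambda'$ generated by $\gamma_1^n$ and $\gamma_2$ preserves $V_2$, and $\Lambda'\times V_2\subseteq\cH$. The two generators have distinct unique fixed points, so they do not commute, and their commutator is a nonzero translation. Conjugating it by $\gamma_2$ and using \eqref{eq:cyclic}, we see that $\Lambda'\supseteq q\ZZ^3$ for some $q\ge1$.

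By Lemma~\ref{lem:phi}\ref{phi3}, there is a box $P$ such that $\phi(qe_i,y)<1$ for all $i$ and all $y\in V_2\setminus P$. Let $V$ be any ball in $V_2\setminus P$. Fix $x\in V$ and a nontrivial $\tau$ as in the statement. The preimage of $P$ under $v\mapsto x+qv$ is a box $P'$ that does not contain $0$. Since $W_{P'}$ is connected, Lemma~\ref{lem:phi}\ref{phi1} shows that every point of $(x+q\ZZ^3)\setminus P$ is linked to $x$.

Suppose that $z_1,z_2\in\TT$ are not separated by $B[x,x]$. By the Stone--Weierstrass theorem, it suffices to show that $\zeta=(z_1\overline{z_2})^{\deg\tau}$ equals $1$. For each $y$ linked to $x$, choose $f_y\in B[y,x]$ of modulus $1$, and put $\psi(y)=f_y(z_1)\overline{f_y(z_2)}$. Put $\psi=1$ at all other points. If $y$ and $\gamma y$ are linked to $x$ and $f\in B[\gamma y,y]$, then $\overline{f_{\gamma y}}ff_y\in B[x,x]$, and so $f(z_1)=\psi(\gamma y)\overline{\psi(y)}f(z_2)$. Comparing $f$ with $z^{\deg\gamma}$, we obtain
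\begin{equation}\label{eq:psi}
\bigl|\psi(\gamma y)-(z_1\overline{z_2})^{\deg\gamma}\psi(y)\bigr|\le2\phi(\gamma,y).
\end{equation}

Choose a positive multiple $q'$ of $q$ such that $\{\tau\}\times(x+q'X)\subseteq\cH$. Define $u(v)=\psi(x+q'v)$ for $v\in\ZZ^3$, and let $N=M^{\deg\tau}$, so that $\tau(x+q'v)=x+q'Nv$. For most $v$, the points $x+q'v$, $x+q'(v+e_i)$ and $x+q'Nv$ lie outside $P$, and so they are linked to $x$. By \eqref{eq:psi} and Lemma~\ref{lem:phi}\ref{phi3}, applied to $\gamma=q'e_i$ and $\gamma=\tau$, the function $u$ satisfies the hypothesis of Lemma~\ref{lem:lattice}. Hence $\zeta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Every nonempty open subset of $S(B)$ contains a set $\{\gamma\}\times V_0$ with $V_0$ a ball. By Lemma~\ref{lem:phi}\ref{phi3}, we may shrink $V_0$ so that $\phi(\gamma,x)<1$ for all $x\in V_0$. Take $V\subseteq V_0$ from Lemma~\ref{lem:isotropy}, and let $x\in V$. By Lemma~\ref{lem:phi}\ref{phi1}, $B[\gamma x,x]$ contains a function $f$ of modulus $1$.

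The Fourier series of $f$ only involves the powers $z^{\deg\gamma'}$ with $\gamma'x=\gamma x$ and $(\gamma',x)\in S(B)$. For such $\gamma'$, the element $\tau=\gamma\inv\gamma'$ fixes $x$ and $(\tau,x)\in\cH$. By Lemma~\ref{lem:isotropy} and Fej\'er's theorem, $f'=z^{-\deg\gamma}f$ lies in $B[x,x]$. Hence $z^{\deg\gamma}=f\overline{f'}\in B[\gamma x,x]$, that is, $\phi(\gamma,x)=0$. By Lemma~\ref{lem:phi}\ref{phi2}, $\{\gamma\}\times V\subseteq K(B)$. So $B$ has enough normalizers, and the statement about blends follows from Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
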